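\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,framed,color}
\usepackage[margin=1in]{geometry}
\definecolor{shadecolor}{rgb}{0.95,0.95,0.86}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ii}{\mathrm i}
\newcommand{\ex}{\mathbf e}
\newcommand{\dd}{\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QED}{\hfill$\blacksquare$\par\vskip 4pt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\bf The connection constant of the isomonodromic tau function\\[3pt] in arbitrary rank}\\
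\bigskip
{\bf Abstract.}
\end{center}
We evaluate connection constants of the tau function of the $N\times N$ Schlesinger system whose moving poles have residues of rank one, for every $N$ and any number of poles. The answer is a product of Barnes functions of the monodromy data. It applies to the Fuji--Suzuki--Tsuda and Garnier systems and to the $N\times N$ system of Poincar\'e rank one.

\section{Introduction}
The tau function of Jimbo, Miwa and Ueno \cite{JMU} is defined only up to a constant factor. The ratio of its prefactors in two asymptotic regimes is nevertheless a well-defined function of the monodromy data, called the {\it connection constant}.

For Painlev\'e VI this constant was conjectured by Iorgov, Lisovyy and Tykhyy \cite{ILT} and established by Its, Lisovyy and Prokhorov \cite{ILP}. There are similar results for Painlev\'e I, II and III \cite{LR,ILP,ILTZ,IP} and on the torus \cite{DDG}. All of them concern $2\times2$ systems. In higher rank I know of evaluations only for special families of solutions, such as those of the cylindrical Toda equations \cite{TW}.

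The standard higher rank analogue of Painlev\'e VI is the Fuji--Suzuki--Tsuda system \cite{FS,Tsuda}. The closest earlier work on it is by Gavrylenko, Iorgov and Lisovyy \cite{GIL}, who expanded its tau function at a singular point. For the related system of Poincar\'e rank one, Tang and Xu \cite{TX} expressed the monodromy through the asymptotic data. To my knowledge, the constant relating two such expansions has remained unknown for $N\geq3$. The purpose of this note is to compute it (Thm.~\ref{main}), with no numerical factor left undetermined.

The idea comes from Bertola \cite{B1,B2}. Malgrange's form extends $\dd\ln\tau$ to the monodromy directions. It is not closed, but its exterior derivative is a sum over the vertices of the jump contour and does not involve the poles. Hence $\tau$ is a section of a line bundle, whose transition functions are obtained by comparing two potentials of the vertex form. As in the $2\times2$ computation of \cite{ILP}, each asymptotic regime supplies one potential. The new steps are to write these potentials in every rank and to integrate their difference. The integration uses the zeros of a single polynomial, in the manner of Sklyanin's separated variables \cite{Skl}.

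The regimes considered are those in which the moving poles have widely separated moduli. I do not treat moving residues of higher rank, or the collision of two moving poles with each other. For $N\geq 3$ these lead in general to three-point problems that are not rigid.

\section{The setup}
We write $\ex(s)={\rm e}^{2\pi\ii s}$ and $[m]=\{1,\dots,m\}$. For a list of numbers $\alpha$ we put $|\alpha|=\sum\alpha_k$ and $\alpha^2=\sum\alpha_k^2$.

\paragraph{The monodromy data}
\begin{enumerate}
\item An $N\times N$ matrix $\Sigma_\emptyset$ and, for each $j\in[m]$, a column $\xi_j$ and a row $\eta_j$. We set
\[
L_j=\xi_j\eta_j,\qquad \theta_j=\eta_j\xi_j,\qquad p_j=\frac{\ex(\theta_j)-1}{\theta_j}\,\xi_j,\qquad S_j={\rm e}^{2\pi\ii L_j}=\1+p_j\eta_j .
\]
Products of the $S_j$ are always taken with the indices increasing from left to right.
\item For each subset $I\subset[m]$ that is used, a matrix $\Sigma_I$ such that
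\[
{\rm e}^{2\pi\ii\Sigma_I}=M_I:={\rm e}^{2\pi\ii\Sigma_\emptyset}\prod_{i\in I}S_i,\qquad \Tr\Sigma_I=\Tr\Sigma_\emptyset+\sum_{i\in I}\theta_i .
\]
The list of its eigenvalues is $\sigma^I$, and $\Delta_I=\frac12\Tr\Sigma_I^2$.
\item A permutation $w$ of $[m]$ determines the subsets $I_r=\{w(1),\dots,w(r)\}$, $0\le r\le m$. The data are {\it admissible for $w$} if the following two conditions hold.
\begin{itemize}
\item[(A1)] None of these numbers is a nonzero integer: the $\theta_j$; the differences of two entries of $\sigma^{I_r}$; the differences of an entry of $\sigma^{I_r}$ and an entry of $\sigma^{I_{r-1}}$.
\item[(A2)] For $0<r<m$, the real parts of the entries of $\sigma^{I_r}$ differ by less than $1$.
\end{itemize}
\end{enumerate}
By (A1) the exponential is locally invertible at each $\Sigma_{I_r}$. Thus the admissible data form a complex manifold with local coordinates $\Sigma_\emptyset,\xi_j,\eta_j$. The poles range over the contractible domain
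\[
\mathcal D=\{t\in(\mathbb C^*)^m:\ 2\pi>\arg t_1>\dots>\arg t_m>0\}.
\]

\begin{problem}[RHP]\label{RHP}
Find an invertible matrix $\Psi(z)$, holomorphic for $0<\arg z<2\pi$ off the rays $t_j[1,\infty)$, with the following properties.
\begin{itemize}
\item $\Psi_+=\Psi_-S_j^{-1}$ on the $j$-th ray, where $+$ is the side of larger arguments, and $\Psi(z{\rm e}^{2\pi\ii})=\Psi(z)M_\emptyset$ for $z>0$.
\item $\Psi z^{-\Sigma_\emptyset}$ is holomorphic and invertible at $0$, and so is $\Psi\,(1-z/t_j)^{-L_j}$ at $t_j$ (principal branch). Their values there are denoted by $W_0$ and $W_j$.
\item $\Psi z^{-\Sigma_{[m]}}$, continued from the sector $0<\arg z<\arg t_m$, is holomorphic and invertible at $\infty$. Its value there is denoted by $W_\infty$.
\end{itemize}
\end{problem}
A solution is unique up to a constant left factor. With $x_j=W_j\xi_j$ and $y_j=\eta_jW_j^{-1}$ it satisfies
\[
\Psi'=\Big(\frac{A_0}z+\sum_{j=1}^m\frac{A_j}{z-t_j}\Big)\Psi,\qquad A_0=W_0\Sigma_\emptyset W_0^{-1},\qquad A_j=x_jy_j,\qquad \sum_{j=0}^mA_j=W_\infty\Sigma_{[m]}W_\infty^{-1}.
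\]
We split the exterior derivative as $\dd=\dd_t+\delta$, where $\delta$ acts on the data. The tau function is defined by
\begin{equation}\label{tau}
\dd_t\ln\tau=\sum_{j=1}^m\Tr\Big(A_0A_j+\frac12A_j^2\Big)\dd\ln t_j+\sum_{1\le j<k\le m}\Tr(A_jA_k)\,\dd\ln(t_j-t_k).
\end{equation}
This is the function of \cite{JMU} times $\prod t_j^{\theta_j^2/2}$, a factor that has no effect on the connection constants.

We use two standard facts \cite{Mal,Miwa}. First, solvability is an open condition, and the normalized solution is holomorphic in $t$ and in the data. Second, if the problem is solvable at one point of $\mathcal D$, then $\tau$ extends holomorphically to $\mathcal D$ and the problem is solvable exactly where $\tau\ne0$.

\begin{remark}\rm
The admissibility conditions exclude no generic solution. Condition (A1) is generic. The logarithm $\Sigma_I$ can be chosen so that (A2) holds as soon as the eigenvalues of $M_I$ have distinct arguments.
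\end{remark}

\subsection{The extended form}
\begin{definition}
On the set of poles and data where Problem \ref{RHP} is solvable, let
\[
\Theta=\Tr(\Sigma_\emptyset W_0^{-1}\dd W_0)+\sum_{j=1}^my_j\,\dd x_j-\Tr(\Sigma_{[m]}W_\infty^{-1}\dd W_\infty).
\]
\end{definition}
Since the residues sum to zero, $\Theta$ does not depend on the normalization of $\Psi$. Up to elementary terms, $\Theta-\dd_t\ln\tau$ is Malgrange's form, written in terms of local data as in \cite{ILP,BK}. The next statement expresses the fact \cite{B2,ILP} that its exterior derivative does not involve the poles. We verify it directly because our normalizations are different.

\begin{proposition}\label{pot}
Let $\tau$ be normalized so as to be locally holomorphic in the data. Then
\begin{equation}\label{split}
\Theta=2\,\dd_t\ln\tau+\delta\ln\tau+\vartheta ,
\end{equation}
where $\vartheta$ is a one-form on the manifold of data, independent of $t$.
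\end{proposition}
{\bf Proof.} Normalize $W_\infty=\1$ and put $t_0=0$, $\partial_j=\partial/\partial t_j$. Liouville's theorem gives $\partial_j\Psi=-A_j\Psi/(z-t_j)$. Hence $\partial_jW_k=X_kW_k$ for $0\le k\le m$, where
\[
X_k=\frac{A_j}{t_j-t_k}\quad(k\ne j),\qquad X_j=\frac{A_j}{t_j}+\sum_{k\ne j}\frac{A_k}{t_j-t_k}.
\]
Therefore $\Theta(\partial_j)=\sum_k\Tr(A_kX_k)=2\partial_j\ln\tau$. Moreover, the derivative $\partial_j$ of the $\delta$-component of $\Theta$ is $\sum_k\Tr(A_k\delta X_k)=\delta\,\partial_j\ln\tau$. The claim follows because the set $\{\tau\neq0\}\subset\mathcal D$ is connected. \QED

\subsection{The connection constant}
\paragraph{Notation}
For $j\notin I$ we transport the vectors of the $j$-th pole by
\begin{equation}\label{transport}
\xi_{j|I}=K^{-1}\xi_j,\qquad \eta_{j|I}=\eta_jK,\qquad K=\prod_{i\in I,\ i>j}S_i .
\end{equation}
Then $M_{I\cup\{j\}}=M_I\exp(2\pi\ii\,\xi_{j|I}\eta_{j|I})$. We denote by $\adj$ the adjugate matrix and by $G$ the Barnes function, and we set $\widehat G(s)=G(1+s)/G(1-s)$.

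\begin{shaded}
\begin{theorem}\label{main}
{\bf (a)} If the data are admissible for $w$, then the iterated limit
\[
C_w=\lim_{t_{w(1)}\to\infty}\cdots\lim_{t_{w(m)}\to\infty}\ \tau(t)\prod_{r=1}^mt_{w(r)}^{\,\Delta_{I_{r-1}}-\Delta_{I_r}},
\]
taken along rays in $\mathcal D$, exists. It is nonzero and does not depend on the rays.

\noindent{\bf (b)} Suppose that $w$ lists first the elements of a set $I$, then $u$, then $v$, where $u<v$. Let $w'$ be obtained from $w$ by exchanging $u$ and $v$, and let the data be admissible for both. Put
\[
\alpha=\sigma^I,\qquad\sigma=\sigma^{I\cup\{u\}},\qquad\rho=\sigma^{I\cup\{v\}},\qquad\beta=\sigma^{I\cup\{u,v\}},
\]
and let $\ex(\nu_1),\dots,\ex(\nu_{N-1})$ be the roots of the polynomial
\begin{equation}\label{Bpoly}
\lambda\mapsto\eta_{u|I}\,\adj(\lambda-M_I)\,\xi_{v|I}.
\end{equation}
Then the connection constant $\Upsilon=C_{w'}/C_w$ is holomorphic in the data, and
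\begin{equation}\label{Ups}
\begin{split}
\Upsilon={\rm e}^{\frac{\ii\pi}2(\sigma^2+\rho^2-\alpha^2-\beta^2)}
&\prod_{i,k=1}^N\frac{G(1+\rho_k-\alpha_i)\,G(1+\rho_k-\beta_i)\,G(1+\sigma_k-\sigma_i)}{G(1+\alpha_i-\sigma_k)\,G(1+\beta_i-\sigma_k)\,G(1+\rho_k-\rho_i)}\\
\times&\prod_{a=1}^{N-1}\prod_{k=1}^N\frac{\widehat G(\nu_a-\sigma_k)\,\widehat G(\nu_a-\rho_k)}{\widehat G(\nu_a-\alpha_k)\,\widehat G(\nu_a-\beta_k)} .
\end{split}
\end{equation}
The formula holds whenever \eqref{Bpoly} has degree $N-1$ and does not vanish at $0$, for any choice of the logarithms $\nu_a$ such that no argument of $\widehat G$ is a nonzero integer. Such data are dense.
\end{theorem}
\end{shaded}
The proof is given in Section \ref{proof}. Part (a) is a result of the type found in \cite{Jimbo,GL,GIL}, and we prove it because we need its uniformity in the data. The new statement is (b).

\begin{remark}\rm
Adjacent transpositions generate all permutations. For generic data, therefore, any ratio $C_{w'}/C_w$ is a product of factors \eqref{Ups} and their inverses. These ratios are the transition functions between the normalizations $\tau/C_w$. In particular, if $\Upsilon_I^{uv}$ denotes the right side of \eqref{Ups}, then for $j<k<l$ outside $I$ we obtain the Yang--Baxter relation
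\[
\Upsilon_I^{jk}\,\Upsilon_{I\cup\{k\}}^{jl}\,\Upsilon_I^{kl}=\Upsilon_{I\cup\{j\}}^{kl}\,\Upsilon_I^{jl}\,\Upsilon_{I\cup\{l\}}^{jk}.
\]
\end{remark}

\subsection{Example 0: the scalar case}
For $N=1$ the function $\tau$ is a product of powers of the $t_j$ and of the factors $(1-t_u/t_v)^{\theta_u\theta_v}$, $u<v$. Since $0<\arg(t_u/t_v)<2\pi$, we have $1-t_u/t_v\sim{\rm e}^{-\ii\pi}t_u/t_v$ for $|t_u|\gg|t_v|$. Hence $\Upsilon={\rm e}^{-\ii\pi\theta_u\theta_v}$. In \eqref{Ups} the Barnes factors cancel and $\sigma^2+\rho^2-\alpha^2-\beta^2=-2\theta_u\theta_v$, which gives the same value.

\subsection{Two moving poles: the Fuji--Suzuki--Tsuda system}
For $m=2$ the lists $\ex(\alpha),\ex(\sigma),\ex(\rho),\ex(\beta)$ are the spectra of $M$, $MS_1$, $MS_2$, $MS_1S_2$, where $M=M_\emptyset$. By homogeneity $\tau=t_2^{(\beta^2-\alpha^2)/2}f(t)$, with $t=t_1/t_2$ and $0<\arg t<2\pi$. The theorem says that
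\[
f(t)\sim C\,t^{(\sigma^2-\alpha^2)/2}\quad(t\to0),\qquad\qquad f(t)\sim\Upsilon\,C\,t^{(\beta^2-\rho^2)/2}\quad(t\to\infty),
\]
where the $\ex(\nu_a)$ are the roots of $\eta_1\adj(\lambda-M)\xi_2$.

For $N=2$ this is Painlev\'e VI. There is one number $\nu_1$ and there are eight factors $\widehat G$, as in the formula of \cite{ILT,ILP} relating $t=0$ to $t=1$. For $N=2$ and arbitrary $m$, the rank condition can always be met by adding scalars to the residues, so the theorem also applies to the Garnier system.

\subsection{The system of Poincar\'e rank one}
Let $\Sigma_\emptyset=0$ and $N=m$, and put $V_{jk}=y_jx_k$. Then $\Tr(A_jA_k)=V_{jk}V_{kj}$. Up to the elementary factor in \eqref{tau}, $\tau$ is the tau function of the irregular system with coefficient $\diag(t_1,\dots,t_N)+V/\zeta$, see \cite{Har}. This is the system that underlies semisimple Frobenius manifolds \cite{Dub}.

If $I$ has $r$ elements, then $M_I-\1$ has rank at most $r$. Thus $\sigma^I$ contains $N-r$ zeros, and $N-r-1$ of the $\nu_a$ can be taken to be zero. The factors of \eqref{Ups} that contain one of these forced zeros cancel each other. So, for admissible data, \eqref{Ups} holds with lists $\alpha,\sigma,\rho,\beta,\nu$ of lengths $r,\ r+1,\ r+1,\ r+2,\ r$. For $r=0$ it reduces to ${\rm e}^{\frac{\ii\pi}2(\theta_u^2+\theta_v^2-\beta^2)}$. When $N=2$ this equals ${\rm e}^{-\ii\pi V_{12}V_{21}}$, in agreement with the explicit tau function $(t_1-t_2)^{V_{12}V_{21}}$.

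\section{Proof of Thm. \ref{main}}\label{proof}
We first compute the form $\vartheta$ for one moving pole. We then show that $\vartheta$ is additive when a pole goes to infinity, and finally we compare two orderings.

For two exponents $a,b$ define the symmetric expression
\[
\Lambda(a,b)=-b\,\delta\ln\Gamma(1+a-b)-a\,\delta\ln\Gamma(1+b-a)+\frac{a\,\delta a-b\,\delta b}{a-b}.
\]
For lists we put $\Lambda[\sigma,\alpha]=\sum_{i,k}\Lambda(\sigma_k,\alpha_i)$ and $\Lambda[\alpha]=\sum_{i<k}\Lambda(\alpha_i,\alpha_k)$. The function
\[
\ell(s)=\ln G(1+s)+\tfrac12s^2-\tfrac12(\ln2\pi-1)s
\]
satisfies $\delta\ell(s)=s\,\delta\ln\Gamma(1+s)$. The reflection formula for $\Gamma$ then gives
\begin{align}
\Lambda(a,b)&=b\,\delta\ln\sin\pi(a-b)+\delta\ell(b-a)+\delta a,\label{Lam}\\
s\,\delta\ln\sin\pi s&=\ln(2\pi)\,\delta s-\delta\ln\widehat G(s).\label{Ghat}
\end{align}

\begin{lemma}\label{block}
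Let $m=1$, and let the data $(\Sigma;\xi,\eta;\Sigma')$ satisfy {\rm(A1)}. Denote by $\alpha$ and $\sigma$ the spectra of $\Sigma$ and $\Sigma'$. Then Problem \ref{RHP} is solvable for all $t$, and we may take $\tau=t^{(\sigma^2-\alpha^2)/2}$.

Suppose further that $\theta\notin\Z$ and that the $2N$ exponents are distinct modulo $\Z$. Write $\Sigma=E\alpha E^{-1}$ and $\Sigma'=E'\sigma E'^{-1}$, identifying lists with diagonal matrices. Then
\begin{equation}\label{theta3}
\begin{split}
\vartheta={}&-\sum_i\alpha_i\,\delta\ln(E^{-1}p)_i-\sum_k\sigma_k\,\delta\ln(\eta E')_k+\Lambda[\sigma,\alpha]-\Lambda[\alpha]-\Lambda[\sigma]-\delta|\alpha|\\
&+\theta\,\delta\ln\Gamma(1-\theta)-\ii\pi\theta\,\delta\theta+\Tr(\sigma E'^{-1}\delta E')-\Tr(\alpha E^{-1}\delta E).
\end{split}
\end{equation}
\end{lemma}
{\bf Proof.} {\it The direct problem.} Call a matrix non-resonant if no two of its eigenvalues differ by a nonzero integer. Consider the system
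\[
\Psi'=\Big(\frac\Sigma z+\frac{xy}{z-t}\Big)\Psi,
\]
where $\Sigma$ and $\Sigma+xy$ are non-resonant, with spectra $\alpha$ and $\sigma$, and $\theta=yx\notin\Z\setminus\{0\}$. By the Frobenius method, its solution $\Psi=(\1+\mathcal O(z))z^\Sigma$ solves Problem \ref{RHP} for certain data $\xi,\eta,\Sigma'$ that are holomorphic in $(\Sigma,x,y)$. We claim that
\begin{equation}\label{conn}
\xi=t^{-\Sigma}\gamma_+(\Sigma)\,x,\qquad\eta=y\,\gamma_-(\Sigma)\,t^{\Sigma},\qquad
\gamma_\pm(s)=\Gamma(1\pm\theta)\prod_k\frac{\Gamma(1\pm(\alpha_k-s))}{\Gamma(1\pm(\sigma_k-s))}.
\end{equation}
These are the classical connection coefficients of the generalized hypergeometric equation \cite{OTY}. We derive them in our normalization.

By analytic continuation we may assume that $\Sigma=\alpha$ is diagonal with distinct entries and that ${\rm Re}\,\theta>0$. Let $\psi(\zeta)=\Psi(t\zeta)\xi$ for $0<\zeta<1$. Then $\psi\sim x(1-\zeta)^\theta$ as $\zeta\to1$, and
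\[
\zeta\psi'-\alpha\psi=xh,\qquad\text{where}\quad(\zeta-1)h=\zeta\,y\psi .
\]
For ${\rm Re}\,s\ll0$, apply the transform $\widetilde h(s)=\int_0^1\zeta^{-s-1}h\,\dd\zeta$ to both equations. We get $(s-\alpha)\widetilde\psi(s)=x\widetilde h(s)$ and
\[
\widetilde h(s)=\widetilde h(s-1)\big(1-y(s-1-\alpha)^{-1}x\big)=\widetilde h(s-1)\prod_k\frac{s-1-\sigma_k}{s-1-\alpha_k}.
\]
The function $\gamma_+$ obeys the same recursion. As $n\to+\infty$, both $-\widetilde h(s-n)$ and $\gamma_+(s-n)$ are asymptotic to $\Gamma(1+\theta)n^{-\theta}$. Hence $\widetilde h=-\gamma_+$, and so $\widetilde\psi_i(s)=x_i\gamma_+(s)/(\alpha_i-s)$.

On the other hand, the expansion of $\Psi$ at $0$ shows that the polar part of $\widetilde\psi_i$ at $s=\alpha_i$ is $\xi_it^{\alpha_i}/(\alpha_i-s)$. This proves the first formula in \eqref{conn}. The second is the first one applied to the inverse transpose of $\Psi$.

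\smallskip
{\it Solvability.} Given data satisfying (A1), the matrices $\gamma_\pm(\Sigma)$ are invertible, and we define $x,y$ by \eqref{conn}. Assume first the genericity in the statement, and take $\Sigma$ diagonal. Evaluating $\det(\lambda-{\rm e}^{2\pi\ii\Sigma}S)=\prod_k(\lambda-\ex(\sigma_k))$ at $\lambda=\ex(\alpha_i)$ gives
\[
\xi_i\eta_i=\frac\theta{\sin\pi\theta}\,\frac{\prod_k\sin\pi(\sigma_k-\alpha_i)}{\prod_{l\ne i}\sin\pi(\alpha_l-\alpha_i)},\qquad\text{whence}\qquad
r_i:=x_iy_i=\frac{\prod_k(\sigma_k-\alpha_i)}{\prod_{l\ne i}(\alpha_l-\alpha_i)} .
\]
The second formula says that $\Sigma+xy$ has spectrum $\sigma$. By continuity this remains true for all data satisfying (A1).

So the system has the prescribed $\xi$ and $\eta$. It also has the prescribed $\Sigma'$, because a non-resonant logarithm of a given matrix is determined by its spectrum. The formula for $\tau$ is immediate from \eqref{tau}.

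\smallskip
{\it The form.} Normalize $W_0=E^{-1}$ and put $g=W_\infty E'$ and $c=yg$, so that $\alpha+xy=g\sigma g^{-1}$. Then
\begin{equation}\label{Th3}
\Theta=y\,\dd x-\Tr(\sigma g^{-1}\dd g)+\Tr(\sigma E'^{-1}\delta E')-\Tr(\alpha E^{-1}\delta E).
\end{equation}
The change of variable $z\mapsto1/z$ produces a system of the same type, with exponents $-\sigma$ at $0$ and $-\alpha$ at $\infty$, and with vectors $g^{-1}x$ and $c$. On the $-$ side of the ray we have $1-z/t={\rm e}^{\ii\pi}(z/t)(1-t/z)$. Thus the row that plays the role of $\eta$ for the new system is ${\rm e}^{\ii\pi\theta}\eta E'$. Applying \eqref{conn} to both systems, we obtain
\begin{equation}\label{xc}
x_i=\frac{(E^{-1}\xi)_i\,t^{\alpha_i}}{\Gamma(1+\theta)}\prod_l\frac{\Gamma(1+\sigma_l-\alpha_i)}{\Gamma(1+\alpha_l-\alpha_i)},\qquad
c_k=\frac{{\rm e}^{\ii\pi\theta}(\eta E')_k\,t^{-\sigma_k}}{\Gamma(1-\theta)}\prod_l\frac{\Gamma(1+\alpha_l-\sigma_k)}{\Gamma(1+\sigma_l-\sigma_k)} .
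\end{equation}
The eigenvector equations give $g_{ik}=x_ic_k/(\sigma_k-\alpha_i)$ and $(g^{-1})_{ki}=(g^{-1}x)_ky_i/(\sigma_k-\alpha_i)$. Put
\[
q_k=c_k(g^{-1}x)_k,\qquad \Pi_{ik}=g_{ik}(g^{-1})_{ki}=\frac{r_iq_k}{(\sigma_k-\alpha_i)^2}.
\]
The rows and columns of $\Pi$ sum to $1$, and $\sum_k\sigma_k\Pi_{ik}=\alpha_i+r_i$. Therefore
\begin{equation}\label{Liou}
y\,\dd x-\Tr(\sigma g^{-1}\dd g)=-\sum_i\alpha_i\,\dd\ln x_i-\sum_k\sigma_k\,\dd\ln c_k+\sum_{i,k}\sigma_k\Pi_{ik}\,\delta\ln(\sigma_k-\alpha_i).
\end{equation}
To evaluate the last sum, consider
\[
\varphi(s)=\prod_k\frac{s-\sigma_k}{s-\alpha_k}=1-\sum_i\frac{r_i}{s-\alpha_i},\qquad\frac1{\varphi(s)}=1+\sum_k\frac{q_k}{s-\sigma_k}.
\]
Computing $\varphi''/2\varphi'$ at $\sigma_k$ in two ways, and doing the same for $1/\varphi$ at $\alpha_i$, we find
\[
\sum_i\frac{\Pi_{ik}}{\sigma_k-\alpha_i}=\sum_i\frac1{\sigma_k-\alpha_i}-\sum_{l\ne k}\frac1{\sigma_k-\sigma_l},\qquad
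\sum_k\frac{\Pi_{ik}}{\sigma_k-\alpha_i}=\sum_k\frac1{\sigma_k-\alpha_i}+\sum_{l\ne i}\frac1{\alpha_i-\alpha_l}.
\]
Writing $\sigma_k=\alpha_i+(\sigma_k-\alpha_i)$ in the coefficient of $\delta\alpha_i$, we see that the last sum in \eqref{Liou} equals
\[
\sum_{i,k}\frac{\sigma_k\delta\sigma_k-\alpha_i\delta\alpha_i}{\sigma_k-\alpha_i}-\sum_{l\ne k}\frac{\sigma_k\delta\sigma_k}{\sigma_k-\sigma_l}-\sum_{l\ne i}\frac{\alpha_i\delta\alpha_i}{\alpha_i-\alpha_l}-\delta|\alpha| .
\]
Now insert \eqref{xc} into \eqref{Liou}. The powers of $t$ give $2\dd_t\ln\tau+\delta\ln\tau$. The Gamma functions of differences of exponents combine with the rational terms above into $\Lambda[\sigma,\alpha]-\Lambda[\alpha]-\Lambda[\sigma]$. Since $|\sigma|=|\alpha|+\theta$, the factors that depend only on $\theta$ give
\[
-|\alpha|\,\delta\ln\frac{\ex(\theta)-1}\theta+\theta\,\delta\ln\Gamma(1-\theta)-\ii\pi\theta\,\delta\theta .
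\]
The first of these terms replaces $\xi$ by $p$. Together with \eqref{Th3} this proves \eqref{theta3}. \QED

For $I\subset[m]$, the {\it $I$-problem} is Problem \ref{RHP} with only the poles $t_i$, $i\in I$, and with exponent $\Sigma_I$ at infinity. We denote its objects by $\tau_I,\Theta_I,\vartheta_I$. For $j\notin I$, we denote by $\Theta_{j|I}$ and $\vartheta_{j|I}$ the forms of the one-pole problem with pole $t_j$ and data $(\Sigma_I;\xi_{j|I},\eta_{j|I};\Sigma_{I\cup\{j\}})$, normalized as in Lemma \ref{block}.

\begin{lemma}\label{glue}
Let $J=I\cup\{j\}$ with $j\notin I$. Suppose that the $I$-problem is solvable, that $\Sigma_I$ satisfies {\rm(A2)}, and that the above one-pole data satisfy {\rm(A1)}. Then the $J$-problem is solvable for large $|t_j|$. The limit
\[
C=\lim_{t_j\to\infty}\frac{\tau_J}{\tau_I\,t_j^{\Delta_J-\Delta_I}}
\]
is a nonzero holomorphic function of the data alone, and $\vartheta_J=\vartheta_I+\vartheta_{j|I}-\delta\ln C$.
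\end{lemma}
{\bf Proof.} All estimates below are locally uniform in the data, in the $t_i$ ($i\in I$) and in $\arg t_j$. Fix $R>\max_{i\in I}|t_i|$. Choose $\epsilon>0$ such that the real parts of the entries of $\sigma^I$ differ by less than $1-\epsilon$.

Let $\Phi$ solve the $I$-problem with $W_\infty=\1$. For $|z|\ge R$,
\[
\Phi=Y(z)\,z^{\Sigma_I}K(z)^{-1},\qquad K(z)=\prod_{i\in I,\ \arg t_i<\arg z}S_i,
\]
where $Y=\1+\mathcal O(1/z)$ is holomorphic and invertible. Let $X$ solve the one-pole problem with $W_0=\1$, and write $X=Z(z)z^{\Sigma_I}$ for $|z|<|t_j|$.

Multiplying $t_j$ by $\mu$ replaces $Z(z)$ by $\mu^{\Sigma_I}Z(z/\mu)\mu^{-\Sigma_I}$. It also conjugates the residue $A^X$ of $X'X^{-1}$ at $t_j$ by $\mu^{\Sigma_I}$. Conjugation by $\mu^{\Sigma_I}$ has norm $\mathcal O(|\mu|^{1-\epsilon})$. Hence
\[
Z=\1+\mathcal O(|t_j|^{-\epsilon})\quad\text{for }|z|\le2R,\qquad A^X=\mathcal O(|t_j|^{1-\epsilon}).
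\]
By the small-norm theorem there is a matrix $U=\1+\mathcal O(|t_j|^{-\epsilon})$, holomorphic off the circle $|z|=R$, such that $U(\infty)=\1$ and $U_{\rm in}=U_{\rm out}YZY^{-1}Z^{-1}$ on the circle. Set $F=UZ$ inside the circle and $F=UY$ outside. Then $F_{\rm in}Y=F_{\rm out}Z$, so that
\[
\Psi=F\Phi\quad(|z|<R),\qquad\qquad\Psi=FXK(z)^{-1}\quad(|z|>R)
\]
has no jump on the circle. By \eqref{transport} it has the required jumps and local behaviour, so it solves the $J$-problem. Moreover, its vectors at $t_j$ are obtained from those of $X$ through the factor $F(t_j)$.

Let $A_i^\Phi$ be the residues of $\Phi'\Phi^{-1}$, and let $t_0=0$. Using $F(\infty)=\1$ and the normalizations of $\Phi$ and $X$, we get
\[
\Theta_J-\Theta_I-\Theta_{j|I}=\sum_{i\in I\cup\{0\}}\Tr\big(A_i^\Phi F(t_i)^{-1}\dd[F(t_i)]\big)+\Tr\big(A^XF(t_j)^{-1}\dd[F(t_j)]\big).
\]
Here $F(t_i)-\1=\mathcal O(|t_j|^{-\epsilon})$ and $F(t_j)-\1=\mathcal O(|t_j|^{-1})$. By Cauchy's estimates, the same bounds hold for the derivatives with respect to the data, the $t_i$ and $\ln t_j$. In these coordinates the right side is therefore $\mathcal O(|t_j|^{-\epsilon})$.

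Now apply \eqref{split} to the three forms on the left. The $\dd_t$-components show that $\ln\big(\tau_J/(\tau_It_j^{\Delta_J-\Delta_I})\big)$ converges locally uniformly, to a limit that does not depend on the poles. Its $\delta$-differential then converges as well, and the $\delta$-components give the formula for $\vartheta_J$. \QED

\noindent{\bf Proof of Thm. \ref{main}.}
Apply Lemma \ref{block} to $I_1$, and then Lemma \ref{glue} to $I_2,\dots,I_m$. This proves (a). It also shows that $C_w$ is holomorphic in the data and that
\[
\vartheta=\sum_{r=1}^m\vartheta_{w(r)|I_{r-1}}-\delta\ln C_w .
\]
The left side does not depend on $w$. In the situation of (b), the sums for $w$ and $w'$ differ in only two terms, so that
\begin{equation}\label{diff}
\delta\ln\Upsilon=\vartheta_{v|I}+\vartheta_{u|I\cup\{v\}}-\vartheta_{u|I}-\vartheta_{v|I\cup\{u\}} .
\end{equation}
The limits in the poles listed after $u$ and $v$ are the same for $w$ and $w'$, and they produce a multiple of $\tau_{I\cup\{u,v\}}$. We may therefore assume that $I\cup\{u,v\}=[m]$.

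\paragraph{The two-pole algebra.}
From now on $\xi_u,\eta_u,p_u,S_u$ denote the objects transported by \eqref{transport} with respect to $I$, and likewise for $v$. We write $M=M_I$. Since $u<v$, we have
\[
\xi_{v|I\cup\{u\}}=\xi_v,\qquad\eta_{v|I\cup\{u\}}=\eta_v,\qquad\xi_{u|I\cup\{v\}}=S_v^{-1}\xi_u,\qquad\eta_{u|I\cup\{v\}}=\eta_uS_v .
\]
The exponents $\alpha,\sigma,\rho,\beta$ belong to the matrices $M$, $MS_u$, $MS_v$, $MS_uS_v$, and they satisfy
\begin{equation}\label{trace}
|\sigma|+|\rho|=|\alpha|+|\beta| .
\end{equation}
Let $D_\alpha,D_\sigma,D_\rho,D_\beta$ be the characteristic polynomials of these four matrices, and put
\[
B(\lambda)=\eta_u\adj(\lambda-M)\,p_v,\qquad B^*(\lambda)=\eta_v\adj(\lambda-M)Mp_u .
\]
Thus $B$ is a nonzero multiple of \eqref{Bpoly}. We have $D_\sigma=D_\alpha-\eta_u\adj(\lambda-M)Mp_u$, and similarly for $D_\rho$. Furthermore,
\[
MS_uS_v=M+M\,(p_u,p_v)\begin{pmatrix}1&\eta_up_v\\0&1\end{pmatrix}\begin{pmatrix}\eta_u\\ \eta_v\end{pmatrix}.
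\]
The determinant formula for a perturbation of rank two then yields
\[
\frac{D_\beta}{D_\alpha}=\frac1{D_\alpha^2}\det\begin{pmatrix}D_\sigma&-\lambda B\\-B^*&D_\rho\end{pmatrix},
\]
that is,
\begin{equation}\label{fact}
Q:=D_\sigma D_\rho-D_\alpha D_\beta=\lambda\,B\,B^* .
\end{equation}

Call the data {\it generic} if $\theta_u,\theta_v\notin\Z$, the $4N$ exponents are distinct modulo $\Z$, and $Q/\lambda$ has degree $2N-2$ with simple nonzero roots. These conditions involve only the exponents, and they are algebraic in $(M,p_u,\eta_u,p_v,\eta_v)$. They can be satisfied simultaneously. Indeed, if $M$ has simple spectrum, then $B$ and $B^*$ are arbitrary polynomials of degree at most $N-1$. Also, for small vectors in the eigenbasis of $M$, to leading order $\sigma_k-\alpha_k=\xi_{u,k}\eta_{u,k}$, $\rho_k-\alpha_k=\xi_{v,k}\eta_{v,k}$, and $\beta_k-\alpha_k$ is the sum of the two. Hence generic data are dense, and by continuity it suffices to prove \eqref{Ups} for them.

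Put $P_\alpha(s)=\prod_k\sin\pi(s-\alpha_k)$, and similarly for the other lists. By \eqref{fact} and \eqref{trace},
\begin{equation}\label{saddle}
P_\sigma(\nu_a)P_\rho(\nu_a)=P_\alpha(\nu_a)P_\beta(\nu_a).
\end{equation}
Both sides are nonzero for generic data. Since $\widehat G(s+1)=-\pi\widehat G(s)/\sin\pi s$, it follows that the right side of \eqref{Ups} is invariant under $\nu_a\mapsto\nu_a+1$. It is thus a single-valued, nonvanishing holomorphic function of generic data.

\paragraph{The differential of $\ln\Upsilon$.}
Let $E_\alpha,E_\sigma,E_\rho,E_\beta$ diagonalize the four matrices. Insert \eqref{theta3} into \eqref{diff}. The terms on the second line of \eqref{theta3} cancel, and there remains
\begin{equation}\label{dUps}
\begin{split}
\delta\ln\Upsilon={}&\sum_k\big(\sigma_k\,\delta\ln T^\sigma_k-\rho_k\,\delta\ln T^\rho_k-\alpha_k\,\delta\ln T^\alpha_k-\beta_k\,\delta\ln T^\beta_k\big)+\delta|\sigma|-\delta|\rho|\\
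&+\Lambda[\rho,\alpha]+\Lambda[\rho,\beta]-2\Lambda[\rho]-\Lambda[\sigma,\alpha]-\Lambda[\sigma,\beta]+2\Lambda[\sigma].
\end{split}
\end{equation}
The quantities $T$ are defined, and evaluated, as follows:
\begin{align*}
T^\alpha_k&:=\frac{(E_\alpha^{-1}p_v)_k}{(E_\alpha^{-1}p_u)_k}=-\frac{\lambda B}{D_\sigma}&&\text{at }\lambda=\ex(\alpha_k),\\
T^\sigma_k&:=(\eta_uE_\sigma)_k(E_\sigma^{-1}p_v)_k=\frac B{D_\sigma'}&&\text{at }\lambda=\ex(\sigma_k),\\
T^\rho_k&:=(\eta_vE_\rho)_k(E_\rho^{-1}S_v^{-1}p_u)_k=\frac{B^*}{\lambda D_\rho'}=-\frac{D_\alpha D_\beta}{\lambda^2BD_\rho'}&&\text{at }\lambda=\ex(\rho_k),\\
T^\beta_k&:=\frac{(\eta_uS_vE_\beta)_k}{(\eta_vE_\beta)_k}=\frac{D_\rho}{B^*}=\frac{\lambda B}{D_\sigma}&&\text{at }\lambda=\ex(\beta_k).
\end{align*}
For the first line, compare the residues of $B/D_\alpha$ and $D_\sigma/D_\alpha$. For the second and third, take residues in
\[
\eta_u(\lambda-MS_u)^{-1}p_v=\frac B{D_\sigma},\qquad\qquad\eta_v(\lambda-MS_v)^{-1}Mp_u=\frac{B^*}{D_\rho},
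\]
and use $S_v^{-1}=(MS_v)^{-1}M$. For the fourth, note that an eigenvector $e$ of $MS_uS_v$ with eigenvalue $\lambda$ satisfies
\[
(\lambda-M)e=Mp_v\,(\eta_ve)+Mp_u\,(\eta_uS_ve),
\]
and multiply on the left by $\eta_v(\lambda-M)^{-1}$. The last equality in each of the third and fourth lines is \eqref{fact}.

We now pass to sines, using $\ex(a)-\ex(b)=2\ii\,{\rm e}^{\ii\pi(a+b)}\sin\pi(a-b)$. Define the nonzero function $b_0$ of the data by $B(\ex(s))=b_0\,{\rm e}^{\ii\pi((N-1)s+|\sigma|)}P_\nu(s)$. Up to numerical factors, and using \eqref{trace} for $T^\rho_k$, we have
\begin{align*}
T^\alpha_k&=b_0\,{\rm e}^{\ii\pi\alpha_k}\frac{P_\nu(\alpha_k)}{P_\sigma(\alpha_k)},&
T^\sigma_k&=b_0\,{\rm e}^{\ii\pi\sigma_k}\frac{P_\nu(\sigma_k)}{P_\sigma'(\sigma_k)},\\
T^\beta_k&=b_0\,{\rm e}^{\ii\pi\beta_k}\frac{P_\nu(\beta_k)}{P_\sigma(\beta_k)},&
T^\rho_k&=\frac{{\rm e}^{-\ii\pi\rho_k}}{b_0}\,\frac{P_\alpha(\rho_k)P_\beta(\rho_k)}{P_\nu(\rho_k)P_\rho'(\rho_k)} .
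\end{align*}
The contributions to \eqref{dUps} fall into three groups.
\begin{enumerate}
\item The factor $b_0$ drops out by \eqref{trace}. The exponentials give $\frac{\ii\pi}2\,\delta(\sigma^2+\rho^2-\alpha^2-\beta^2)$.
\item The factors $P_\nu$ give $\sum_{a,k}\sigma_k\,\delta\ln\sin\pi(\nu_a-\sigma_k)$, plus the same sum for $\rho$, minus those for $\alpha$ and $\beta$. Write $\sigma_k=\nu_a-(\nu_a-\sigma_k)$, and similarly for the other lists. The coefficient of $\nu_a$ is the logarithmic differential of the ratio of the two sides of \eqref{saddle}, so it vanishes. By \eqref{Ghat} and \eqref{trace}, what remains is the logarithmic differential of the second line of \eqref{Ups}.
\item The other sines pair off with the terms $\Lambda$. By \eqref{Lam} and the symmetry of $\Lambda$,
\begin{align*}
\alpha_i\,\delta\ln\sin\pi(\alpha_i-\sigma_k)-\Lambda(\sigma_k,\alpha_i)&=-\delta\ell(\alpha_i-\sigma_k)-\delta\sigma_k,\\
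\Lambda(\alpha_i,\rho_k)-\rho_k\,\delta\ln\sin\pi(\rho_k-\alpha_i)&=\delta\ell(\rho_k-\alpha_i)+\delta\alpha_i,\\
\Lambda(\sigma_i,\sigma_k)-\sigma_k\,\delta\ln\sin\pi(\sigma_k-\sigma_i)&=\delta\ell(\sigma_k-\sigma_i)+\delta\sigma_i\qquad(i\ne k).
\end{align*}
The first two expressions also occur with $\beta$ in place of $\alpha$. The third also occurs, with the opposite sign, for $\rho$. Including the terms $\delta|\sigma|-\delta|\rho|$ of \eqref{dUps}, the linear terms add up to
\[
N\,\delta\big(|\alpha|+|\beta|-|\sigma|-|\rho|\big)=0 .
\]
The linear parts of the functions $\ell$ also sum to a multiple of $|\alpha|+|\beta|-|\sigma|-|\rho|$. Their quadratic parts sum to
\[
(|\sigma|-|\rho|)\big(|\alpha|+|\beta|-|\sigma|-|\rho|\big)=0 .
\]
We are left with the logarithmic differential of the product over $i,k$ in \eqref{Ups}.
\end{enumerate}
Thus the ratio of the two sides of \eqref{Ups} is locally constant on the set of generic data.

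\paragraph{The numerical constant.}
Call the data {\it trivial} if $\xi_u,\eta_u,\xi_v,\eta_v$ vanish and $\Sigma_{I\cup\{u\}}=\Sigma_{I\cup\{v\}}=\Sigma_{I\cup\{u,v\}}=\Sigma_I$. For such data $\tau$ does not depend on $t_u$ or $t_v$, so $\Upsilon=1$. We now deform arbitrary generic admissible data to trivial data.

If $I\ne\emptyset$ we keep the data of the $I$-problem fixed. If $I=\emptyset$ we keep $E_\alpha$ fixed and allow $\alpha$ to vary. In either case, the exponents satisfying \eqref{trace}, with $\sigma$ and $\rho$ subject to (A2), form a convex set. This set contains a point $\sigma=\rho=\beta=\alpha$ at which the entries of $\alpha$ are distinct modulo $\Z$. On the complex line joining our exponents to that point, the non-generic exponents are isolated. Hence there is a path of exponents that ends at that point and is generic elsewhere.

We lift this path to a path of data. The roots of $Q/\lambda$ stay simple, so the factorization \eqref{fact} can be continued along it. In the eigenbasis of $M$, define the four vectors continuously by
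\begin{equation}\label{lift}
\begin{pmatrix}\eta_{u,k}\\ \eta_{v,k}\end{pmatrix}(p_{u,k},\,p_{v,k})=\frac1{\lambda D_\alpha'}\begin{pmatrix}-D_\sigma&\lambda B\\ B^*&-D_\rho\end{pmatrix}\Bigg|_{\lambda=\ex(\alpha_k)} .
\end{equation}
This identity holds at the starting point. It can be solved along the path because, by \eqref{fact}, the right side has rank one.

By interpolation at the points $\ex(\alpha_k)$, the resulting vectors have the prescribed polynomials $D_\sigma,D_\rho,B,B^*$. By \eqref{fact} they then have the prescribed $D_\beta$. We recover $\xi_u$ and $\xi_v$ from $p_u$ and $p_v$, taking $\theta_u=|\sigma|-|\alpha|$ and $\theta_v=|\rho|-|\alpha|$. The matrix logarithms are determined by the exponents. So we have a path of generic admissible data.

At the end of the path $Q\to0$. Using the freedom $(B,B^*)\mapsto(\kappa B,\kappa^{-1}B^*)$, we arrange that $B\to0$ and $B^*\to0$. The right side of \eqref{lift} then tends to zero, and its two factors can be rescaled so that all four vectors tend to zero. Thus our data are joined, through generic data, to generic data arbitrarily close to admissible trivial ones.

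From such a point, multiply $\xi_u,\eta_u,\xi_v,\eta_v$ by a common complex number $\varepsilon$, and let $\varepsilon\to0$ avoiding the isolated non-generic values. The polynomial \eqref{Bpoly} is multiplied by $\varepsilon^2$, so the $\nu_a$ do not move. They are not congruent to any $\alpha_k$ modulo $\Z$. Since $\sigma,\rho,\beta\to\alpha$, the right side of \eqref{Ups} tends to $1$. So does $\Upsilon$, because it is holomorphic at the trivial data. The locally constant ratio is therefore equal to $1$. \QED

\end{document}
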